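\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Resolutions of Herzog--Takayama type]{Regular cellular structure for all resolutions of Herzog--Takayama type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodarzi, and independently Dochtermann and Mohammadi, proved that the Herzog--Takayama resolution of an ideal with a regular decomposition function is supported on a regular cell complex. We prove the same for every resolution whose differential has the Herzog--Takayama shape, with no regularity assumption and with arbitrary coefficients. We construct such a resolution for the ideal of independent $t$-sets of any chordal graph. It follows that every quadratic monomial ideal with a linear resolution has its minimal free resolution supported on a regular cell complex. We show that this complex cannot always be chosen polyhedral, and that the statement fails for cubic ideals with a linear quotient.
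\end{abstract}

\maketitle

\section{Introduction}
\noindent We first explain the problem and the results, postponing precise definitions. Background on cellular resolutions can be found in \cite{MS}, and on regular cell complexes in \cite[Section 4.7]{BLSWZ}.

Bayer and Sturmfels \cite{BS} showed how a regular cell complex labelled by monomials can encode a free resolution. For an ideal with a linear quotient, Batzies and Welker \cite{BW} proved that some CW complex supports the minimal free resolution. This complex cannot always be chosen regular, as an example of Reiner and Welker \cite{RW}, generated in degree four, shows. On the positive side, Herzog and Takayama \cite{HT} wrote down the minimal free resolution when the decomposition function of the ideal is \emph{regular}. Goodarzi \cite{G} and, independently, Dochtermann and Mohammadi \cite{DM} proved that this resolution is supported on a regular cell complex, extending Mermin's theorem \cite{M} on stable ideals. Dochtermann and Mohammadi also proposed varying the decomposition function, and in this way recovered the polyhedral resolutions of cointerval ideals \cite{DE}. Regular cell complexes have since been found for other classes, such as certain rainbow ideals \cite{Va} and the square-free ideals generated in degree $n-2$ in $n$ variables \cite{Mo2}.

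To our knowledge, the existence of a regular cell complex has remained open even for quadratic ideals with a linear resolution. In the square-free case these are the edge ideals of complements of chordal graphs \cite{F}. Horwitz \cite{Ho} found a regular cellular structure under an additional condition on the graph. Dochtermann and Engstr\"om treated complements of interval graphs, and observed that their construction does not extend to chordal graphs \cite[Section 7.1]{DE}. For arbitrary chordal graphs, Chen \cite{C} gave explicit differentials, and Katth\"an \cite{K} showed that coefficients $0,\pm1$ suffice, which is a necessary condition.

In this paper we call a resolution \emph{of Herzog--Takayama type} if it is given by the formula of \cite{HT}, except that the decomposition function is replaced by any choice of earlier generators and the terms involving them carry arbitrary scalars. We prove the following, over every field.
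\begin{enumerate}
\item[(i)] Every resolution of Herzog--Takayama type is supported on a regular cell complex (Theorem~\ref{main}). The theorem of \cite{G,DM} is a special case.
\item[(ii)] The ideal generated by the independent $t$-sets of a chordal graph has such a resolution (Theorem~\ref{chordal}). For each $t\geq3$ this family contains ideals that have neither a regular linear quotient nor a polyhedral minimal resolution, and a polyhedral one can fail to exist already for $t=2$ (Proposition~\ref{new}).
\item[(iii)] The minimal free resolution of every quadratic monomial ideal with a linear resolution is supported on a regular cell complex (Corollary~\ref{quadratic}). This is false for a cubic ideal with a linear quotient in eight variables (Theorem~\ref{cubic}).
\end{enumerate}

Our cells are modelled on earlier ones. Triangulating a cell by simplices indexed by permutations comes from \cite{M,DM}, and recognizing it as a ball by means of a convex geometry is Goodarzi's idea \cite{G}. The new point in (i) is that the equation $\partial^2=0$ alone produces the convex geometries.

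\section{Linear Quotients and Resolutions of Herzog--Takayama Type}\label{s2}
\noindent Throughout, $K$ is a field, $S=K[x_1,\ldots,x_n]$, and $I$ is a non-zero monomial ideal with minimal generating set $G(I)$. An ordering $u_1,\ldots,u_m$ of $G(I)$ is \emph{admissible} if each ideal $\langle u_1,\ldots,u_{j-1}\rangle:u_j$ is generated by a set $\fq(u_j)$ of variables, where $\fq(u_1)=\emptyset$. If such an ordering exists, then $I$ has a \emph{linear quotient}. We fix one, and the word \emph{precedes} always refers to it, in the strict sense.

By a \emph{pair} we mean a symbol $(\sigma;u)$ with $u\in G(I)$ and $\sigma\subseteq\fq(u)$. We write $x^\sigma$ for the product of the variables in $\sigma$, and $\sigma-y$, $\sigma+y$ for deletion and insertion of an element. The number of variables in $\sigma$ with index smaller than that of $y$ is $\alpha(\sigma;y)$. If $I$ is generated in one degree, then by \cite[Lemma 1.5]{HT} its minimal free resolution has one basis element, of homological degree $|\sigma|$ and multidegree $ux^\sigma$, for each pair. In particular, the resolution is linear.

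An \emph{exchange function} $\fb$ assigns to each $u\in G(I)$ and $y\in\fq(u)$ a generator $\fb_yu$ that precedes $u$ and divides $yu$. As $\fb_yu$ does not divide $u$, we have
\begin{equation}\label{distinct}
\lcm(u,\fb_yu)=yu,\qquad\text{and hence}\qquad \fb_yu\neq\fb_zu\ \text{ for }y\neq z.
\end{equation}

\begin{dfn}\label{type}
Let $\mathbf F$ be the free $S$-module with a basis element $f(\sigma;u)$, of homological degree $|\sigma|$ and multidegree $ux^\sigma$, for each pair. Put $\varepsilon f(\emptyset;u)=u$ and
\[
\partial f(\sigma;u)=\sum_{y\in\sigma}(-1)^{\alpha(\sigma;y)}
\Big(\gamma_y(\sigma;u)\frac{yu}{\fb_yu}f(\sigma-y;\fb_yu)-yf(\sigma-y;u)\Big).
\]
Here $\fb$ is an exchange function, and the $\gamma_y(\sigma;u)$ are elements of $K$ that vanish when $\sigma-y\not\subseteq\fq(\fb_yu)$. Terms with a vanishing coefficient are omitted. If $\partial^2=0$ and $\varepsilon\partial=0$, we say that $\mathbf F$ is a complex \emph{of Herzog--Takayama type}.
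\end{dfn}

\begin{rem}\label{HTcase}
Let $\fg(v)$ be the first generator dividing a monomial $v\in I$. This \emph{decomposition function} is \emph{regular} if $\fq(\fg(yu))\subseteq\fq(u)$ for all $u\in G(I)$ and $y\in\fq(u)$. The ideal has a \emph{regular linear quotient} if this holds for some admissible order. The Herzog--Takayama resolution \cite[Theorem 1.12]{HT} of such an ideal is the case of Definition~\ref{type} where $\fb_yu=\fg(yu)$ and $\gamma_y(\sigma;u)=1$ whenever $\sigma-y\subseteq\fq(\fb_yu)$.
\end{rem}

\begin{lem}\label{exact}
A complex of Herzog--Takayama type is a minimal free resolution of $I$.
\end{lem}
\begin{proof}
This is the mapping cone argument of \cite{HT}. The elements $f(\sigma;u_i)$ with $i\leq j$ span a subcomplex $\mathbf F^j$, which $\varepsilon$ maps onto $I_j=\langle u_1,\ldots,u_j\rangle$. Up to sign, $\mathbf F^j/\mathbf F^{j-1}$ is the Koszul complex on $\fq(u_j)$, so it resolves $S/\langle\fq(u_j)\rangle\cong I_j/I_{j-1}$. By induction and the five lemma, $\mathbf F^j$ resolves $I_j$. Minimality holds because $yu$ is not a minimal generator, so that $yu/\fb_yu\neq1$.
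\end{proof}

The combinatorial counterpart of Definition~\ref{type} is the following.

\begin{dfn}\label{system}
Let $\fb$ be an exchange function. For each $u\in G(I)$ and $y\in\fq(u)$, let a set $T(y,u)\subseteq(\fq(u)-y)\cap\fq(\fb_yu)$ be given. For each variable $y$ define an operator on pairs by
\[
D_y(\sigma;u)=\begin{cases}(\sigma\cap T(y,u);\fb_yu)&\text{if }y\in\sigma,\\ (\sigma;u)&\text{if }y\notin\sigma.\end{cases}
\]
We call $(\fb,T)$ a \emph{commuting system} if $D_yD_z=D_zD_y$ for all $y,z$.
\end{dfn}

This identity is automatic on $(\sigma;u)$ unless $y$ and $z$ are distinct elements of $\sigma$. Note that no inclusion between $\fq(\fb_yu)$ and $\fq(u)$ is required, and that $T(y,u)$ may be smaller than $(\fq(u)-y)\cap\fq(\fb_yu)$.

\begin{prop}\label{rigid}
For every complex of Herzog--Takayama type with exchange function $\fb$, there is a commuting system $(\fb,T)$ such that
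\begin{equation}\label{gamma}
\gamma_y(\sigma;u)=\begin{cases}1&\text{if }\sigma-y\subseteq T(y,u),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Set all variables equal to $1$ in the differential. From $\varepsilon\partial=0$ we get $\gamma_y(\{y\};u)=1$. Let $y,z\in\sigma$ be distinct, and write $[v]$ for $f(\sigma-y-z;v)$. The terms of this form in $\partial^2f(\sigma;u)=0$ give
\begin{equation}\label{dd}
\begin{split}
&\big(\gamma_y(\sigma-z;u)-\gamma_y(\sigma;u)\big)[\fb_yu]+\gamma_y(\sigma;u)\gamma_z(\sigma-y;\fb_yu)[\fb_z\fb_yu]\\
={}&\big(\gamma_z(\sigma-y;u)-\gamma_z(\sigma;u)\big)[\fb_zu]+\gamma_z(\sigma;u)\gamma_y(\sigma-z;\fb_zu)[\fb_y\fb_zu].
\end{split}
\end{equation}
Suppose that $\fb_zu$ precedes $\fb_yu$. Then all other generators in \eqref{dd} precede $\fb_yu$, so
\begin{equation}\label{drop}
\gamma_y(\sigma;u)=\gamma_y(\sigma-z;u).
\end{equation}
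For $\sigma=\{y,z\}$ this gives $\gamma_y(\sigma;u)=1$, and \eqref{dd} becomes
\[
[\fb_z\fb_yu]=(1-\gamma)[\fb_zu]+\gamma[\fb_y\fb_zu],\qquad\text{where }\gamma=\gamma_z(\{y,z\};u).
\]
This forces $\gamma\in\{0,1\}$. Now define
\[
T(y,u)=\{z\in\fq(u)-y:\gamma_y(\{y,z\};u)=1\}\subseteq\fq(\fb_yu).
\]
By \eqref{distinct} and the above, any two distinct $y,z\in\fq(u)$ satisfy one of the following, possibly after their names are exchanged:
\begin{itemize}
\item \emph{square:} $z\in T(y,u)$, $y\in T(z,u)$ and $\fb_z\fb_yu=\fb_y\fb_zu$;
\item \emph{triangle:} $z\in T(y,u)$, $y\notin T(z,u)$ and $\fb_z\fb_yu=\fb_zu$.
\end{itemize}
In both cases $[\fb_yu]$ occurs only once in \eqref{dd}, for any $\sigma$ containing $y$ and $z$. Thus \eqref{drop} holds whenever $z\in T(y,u)$, which proves the first line of \eqref{gamma}.

For the second line, suppose that $\gamma_z(\sigma;u)\neq0$ and $\sigma-z\not\subseteq T(z,u)$. By \eqref{drop} we may delete the elements of $T(z,u)$ from $\sigma$, so assume that $\sigma-z$ is non-empty and disjoint from $T(z,u)$. We have $\sigma-z\subseteq\fq(\fb_zu)$. Choose $y\in\sigma-z$ so that $\fb_y\fb_zu$ is as late as possible. Repeated use of \eqref{drop} at the generator $\fb_zu$ gives $\gamma_y(\sigma-z;\fb_zu)=1$. Since $y,z$ are in the triangle case, $[\fb_y\fb_zu]$ occurs only once in \eqref{dd}. Its coefficient is $\gamma_z(\sigma;u)\neq0$, a contradiction.

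It remains to compare $D_zD_y(\sigma;u)$ with $D_yD_z(\sigma;u)$ for $y,z\in\sigma$ as above. Their generators agree in both cases, and their sets contain neither $y$ nor $z$. For a third variable $w\in\sigma$, compare the coefficients of $[\fb_z\fb_yu]$ in equation \eqref{dd} for the set $\{y,z,w\}$. By \eqref{gamma}, the condition $w\in T(y,u)\cap T(z,\fb_yu)$ is equivalent to $w\in T(z,u)\cap T(y,\fb_zu)$ in the square case, and to $w\in T(z,u)$ in the triangle case. So the sets agree as well.
\end{proof}

\section{Commuting Systems and Their Regular Cell Complexes}\label{s3}
\noindent Fix a commuting system and a pair $(\sigma;u)$. For $\rho\subseteq\sigma$ let $D_\rho$ be the composite of the operators $D_y$ with $y\in\rho$. Define a set $c(\rho)\subseteq\sigma$ and a generator $u_\rho$ by
\[
D_\rho(\sigma;u)=(\sigma\setminus c(\rho);u_\rho).
\]
If $y\in\tau$, then $D_y$ commutes with intersecting the first entry of a pair with $\tau$. Therefore
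\begin{equation}\label{restrict}
D_\rho(\tau;u)=(\tau\setminus c(\rho);u_\rho)\qquad\text{for }\rho\subseteq\tau\subseteq\sigma.
\end{equation}
In particular $u_\rho$ depends only on $u$ and $\rho$.

Recall that a closure operator $c$ with $c(\emptyset)=\emptyset$ defines a \emph{convex geometry} if, for all $\rho$ and all distinct $y,z\notin c(\rho)$, the relations $y\in c(\rho+z)$ and $z\in c(\rho+y)$ do not both hold. The next lemma extends \cite[Proposition 3.5]{G}.

\begin{lem}\label{convex}
The operator $c$ defines a convex geometry on $\sigma$. Moreover, $u_\rho=u_{\rho'}$ if and only if $c(\rho)=c(\rho')$.
\end{lem}
\begin{proof}
The operator $D_y$ replaces the first entry of a pair by a subset not containing $y$. Hence $\rho\subseteq c(\rho)$ and $c$ is monotone, and clearly $c(\emptyset)=\emptyset$. Let $\rho\subseteq\rho'$. If $\rho'\subseteq c(\rho)$, then $D_{\rho'}(\sigma;u)=D_\rho(\sigma;u)$. Thus $c(c(\rho))=c(\rho)$ and $u_{c(\rho)}=u_\rho$. If $\rho'\not\subseteq c(\rho)$, then $u_{\rho'}$ precedes $u_\rho$.

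If $y,z\notin c(\rho)$ satisfy $y\in c(\rho+z)$ and $z\in c(\rho+y)$, then $\fb_yu_\rho=u_{\rho+y+z}=\fb_zu_\rho$. So $y=z$ by \eqref{distinct}.

Finally, let $A$ and $A'$ be closed sets with $u_A=u_{A'}=v$, and consider the closed set $C=A\cap A'$. The monomial $v$ divides both $u_Cx^{A\setminus C}$ and $u_Cx^{A'\setminus C}$, so it divides their greatest common divisor $u_C$. Both are minimal generators, so $v=u_C$. By the first paragraph, $A=C=A'$.
\end{proof}

For a closed set $A$, put $\ex(A)=\{y\in A:A-y\text{ is closed}\}$. We use two standard properties of convex geometries \cite{EJ}.
\begin{enumerate}
\item[(G1)] If $A\subsetneq A'$ are closed, then $A+y$ is closed for some $y\in A'\setminus A$.
\item[(G2)] If $A$ is closed, then $c(\rho)=A$ if and only if $\ex(A)\subseteq\rho\subseteq A$.
\end{enumerate}

\begin{cons}\label{cells}
Let $B(\sigma;u)$ be the simplicial complex whose faces are the sets $\{u_{A_0},\ldots,u_{A_r}\}\subseteq G(I)$, where $A_0\subsetneq\cdots\subsetneq A_r$ is a chain of closed subsets of $\sigma$. Let $\Lambda$ be the union of the complexes $B(\sigma;u)$ over all pairs.
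\end{cons}

By Lemma~\ref{convex} we may identify $B(\sigma;u)$ with the order complex of the lattice of closed sets. By (G1) it is pure of dimension $|\sigma|$.

\begin{prop}\label{ball}
The complex $B(\sigma;u)$ is a ball of dimension $|\sigma|$. Its boundary is the union $Y$ of the complexes
\begin{enumerate}
\item[(i)] $B(\sigma-y;u)$ for $y\in\sigma$, and
\item[(ii)] $B(\sigma-y;\fb_yu)$ for those $y\in\sigma$ with $\sigma-y\subseteq T(y,u)$.
\end{enumerate}
A chain $A_0\subsetneq\cdots\subsetneq A_r$ lies outside $Y$ if and only if
\begin{equation}\label{interior}
A_0=\emptyset\qquad\text{and}\qquad\ex(A_0)\cup\cdots\cup\ex(A_r)=\sigma.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $p=|\sigma|\geq1$. By \eqref{restrict}, the closure operator of the pair $(\sigma-y;u)$ is $\rho\mapsto c(\rho)-y$. So $c$ maps the lattice of this pair isomorphically onto the poset $\{c(\rho):\rho\subseteq\sigma-y\}$, and it preserves the associated generators. By (G2), the complex in (i) is therefore the subcomplex of $B(\sigma;u)$ induced on the closed sets $A$ with $y\notin\ex(A)$.

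The condition in (ii) says that $\{y\}$ is closed. In that case $D_\rho(\sigma-y;\fb_yu)=D_{\rho+y}(\sigma;u)$, so the complex in (ii) is the subcomplex induced on the closed sets containing $y$. By (G1), every non-empty closed set contains a closed singleton. This proves the last assertion.

Now take a maximal chain $A_i=\{y_1,\ldots,y_i\}$, $0\leq i\leq p$, and let $R$ be the face obtained by deleting one set $A_i$. If $i=0$ or $i=p$, then $R$ lies in just one facet and violates \eqref{interior}. If $0<i<p$, then $R$ lies in at most two facets, and it lies in two exactly when $y_i\in\ex(A_{i+1})$. On the other hand $y_j\in\ex(A_j)$ for every $j$, so $R$ satisfies \eqref{interior} exactly when $y_i\in\ex(A_j)$ for some $j>i$. The two conditions are equivalent, because $A_{i+1}-y_i=A_{i+1}\cap(A_j-y_i)$. As $Y$ is pure of dimension $p-1$, it is generated by the faces of codimension one that lie in just one facet.

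By (G1) the lattice of closed sets is lower semimodular, so its order complex is shellable \cite{B}. A pure shellable complex in which every face of codimension one lies in at most two facets, and some such face lies in only one, is a ball \cite{DK}. This completes the proof.
\end{proof}

\begin{cor}\label{regular}
The balls $B(\sigma;u)$ are the closed cells of a regular cell complex $X(\fb,T)$ subdivided by $\Lambda$. Distinct pairs give distinct cells.
\end{cor}
\begin{proof}
The boundary of each ball is a union of balls of smaller dimension. It therefore suffices to show that each non-empty face $R$ of $\Lambda$ is an interior face of $B(\sigma;u)$ for exactly one pair.

A ball of least dimension containing $R$ has $R$ in its interior. Conversely, let $R$ be interior to $B(\sigma;u)$. By \eqref{interior}, $u$ is the last vertex of $R$. Apply Lemma~\ref{convex} and (G2) to the pair $(\fq(u);u)$. They show that for each $v\in R$, the family of sets $\rho\subseteq\fq(u)$ with $u_\rho=v$ has a least member $\rho(v)$. If $v=u_A$ with $A$ closed in $\sigma$, then $\rho(v)\subseteq A\subseteq\sigma$, and hence $\rho(v)=\ex(A)$. By \eqref{interior}, $\sigma=\bigcup_{v\in R}\rho(v)$. So $R$ determines the pair.
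\end{proof}

\section{A Commuting System for Chordal Graphs}\label{s4}
\noindent Let $H$ be a chordal graph on $\{1,\ldots,n\}$. We identify $x_i$ with $i$, and a square-free monomial with its support. For $t\geq1$, let $I_t(H)$ be the ideal generated by the independent sets of size $t$, which we assume to exist. This is the $t$-clique ideal of the complement of $H$, introduced by Moradi \cite{Mo1}. For $t=2$ it is the edge ideal of the complement.

Since $H$ is chordal, we can number its vertices so that the smaller neighbours of each vertex form a clique. The largest of the smaller neighbours of $y$, if there is any, is the \emph{parent} of $y$. This defines the usual elimination forest of $H$. We write $a\prec y$ if $a$ is a proper ancestor of $y$, and in that case $a<y$. We need the following property:
\begin{equation}\label{forest}
\begin{split}
&\text{if $a<y$ are adjacent, then $a\prec y$, and $a$ is adjacent}\\
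&\text{to every $w$ with $a\prec w\preceq y$.}
\end{split}
\end{equation}
It follows by induction on $y$, because $a$ is either the parent of $y$ or a smaller neighbour of that parent.

Order the generators so that $v$ precedes $u$ when the largest element of their symmetric difference lies in $v$. For a generator $u$ and a vertex $y\notin u$ with $y>\min u$, set
\[
a(y,u)=\begin{cases}\max\{a\in u:a\prec y\}&\text{if $y$ has an ancestor in $u$,}\\ \min u&\text{otherwise.}\end{cases}
\]
Moradi \cite{Mo1} proved that $I_t(H)$ has a linear quotient. We need the following explicit form of this fact.

\begin{lem}\label{quotient}
The order above is admissible, and
\[
\fq(u)=\{y\notin u: y>\min u,\text{ and $y$ has no larger neighbour in $u$}\}.
\]
Moreover, $\fb_yu=u-a(y,u)+y$ defines an exchange function.
\end{lem}
\begin{proof}
Let $Q$ be the displayed set, let $y\in Q$, and put $a=a(y,u)$. A neighbour $w\in u-a$ of $y$ would be smaller than $y$, so $w\prec a\prec y$. Then $w$ would be adjacent to $a$ by \eqref{forest}, which is impossible. Thus $u-a+y$ is independent, and it precedes $u$ since $a<y$.

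Conversely, let $v$ precede $u$, and let $y\in v\setminus u$ be the largest element of their symmetric difference. The elements of $u$ larger than $y$ belong to $v$, so they are not adjacent to $y$. The elements of the non-empty set $u\setminus v$ are smaller than $y$. Hence $y\in Q$, and $Q$ generates the colon ideal.
\end{proof}

\begin{cons}\label{tracks}
For $y\in\fq(u)$, define the \emph{track} of $y$ to be
\[
P(y,u)=\{w: w\preceq y\text{ and }w>a(y,u)\},
\]
and put
\[
T(y,u)=\{z\in\fq(u)\setminus P(y,u): z>\min\fb_yu\}.
\]
\end{cons}

\begin{prop}\label{commutes}
The data $(\fb,T)$ form a commuting system for $I_t(H)$.
\end{prop}
\begin{proof}
Clearly $y\notin T(y,u)$. Suppose that $z\in T(y,u)$ does not belong to $\fq(\fb_yu)$. Then $y$ is a larger neighbour of $z$, so $z\prec y$. Since $z\notin P(y,u)$, we have $\min u<z<a(y,u)$, and therefore $z\prec a(y,u)\prec y$. By \eqref{forest}, $z$ is adjacent to $a(y,u)$, contrary to $z\in\fq(u)$. Hence $T(y,u)\subseteq\fq(\fb_yu)$.

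No operator decreases the minimum of a generator. So if a sequence of operators takes $(\sigma;u)$ to $(\tau;v)$, then $\tau$ consists of those elements of $\sigma$ that exceed $\min v$ and lie on none of the tracks used. Let $y,z\in\sigma$ be distinct. It suffices to show that $D_zD_y$ and $D_yD_z$ lead to the same generator $v$, and that their tracks cover the same vertices larger than $\min v$. Put $a=a(y,u)$, $a'=a(z,u)$ and $r=\min u$.

\smallskip
\noindent\emph{Case 1: $a\neq a'$.} By symmetry assume $a'\neq r$, so that $a'\prec z$. Since $a\neq a'$, the relation $a'\prec y\prec z$ is impossible, and $z\prec y$ implies $z\prec a\prec y$. It follows that $y\notin P(z,u)$ and $z\notin P(y,u)$. Also $y>r=\min\fb_zu$ and $z>a'\geq\min\fb_yu$. Thus $y\in T(z,u)$ and $z\in T(y,u)$. The same observations give $a(z,\fb_yu)=a'$ and $a(y,\fb_zu)=a$. Both orders therefore lead to $u-a-a'+y+z$, with the tracks $P(y,u)$ and $P(z,u)$.

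\smallskip
In the remaining cases $a=a'$, and by symmetry we assume $y<z$. Then $z\in T(y,u)$.

\smallskip
\noindent\emph{Case 2: $y\prec z$.} Here $y\in P(z,u)$, so $D_yD_z(\sigma;u)=D_z(\sigma;u)$. In the other order we have $a(z,\fb_yu)=y$. Hence $\fb_z\fb_yu=\fb_zu$ and $P(y,u)\cup P(z,\fb_yu)=P(z,u)$.

\smallskip
\noindent\emph{Case 3: $y\not\prec z$ and $a\neq r$.} Now $a$ is a common ancestor of $y$ and $z$, and $y\in T(z,u)$. Let $a''$ be the largest proper ancestor of $a$ in $u$, or $r$ if there is none. Then $a(z,\fb_yu)=a(y,\fb_zu)=a''$. Both orders lead to $u-a-a''+y+z$, and in both the union of the tracks is $\{w>a'':w\preceq y\text{ or }w\preceq z\}$.

\smallskip
\noindent\emph{Case 4: $y\not\prec z$ and $a=r$.} Neither $y$ nor $z$ has a proper ancestor in $U=u-r+y+z$. So $D_zD_y$ leads to $v=U-\min U$, and the vertices on its tracks that exceed $\min v$ form the set
\[
\{w>\min v:w\preceq y\text{ or }w\preceq z\}.
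\]
If $y\neq\min U$, then $y\in T(z,u)$, and the same description applies to $D_yD_z$. If $y=\min U$, then $v=\fb_zu$ and $y<\min v$, so $D_yD_z(\sigma;u)=D_z(\sigma;u)$. The description applies again, because no $w\preceq y$ exceeds $\min v$.
\end{proof}

\section{Main Results}\label{s5}
\noindent Let $X$ be a regular cell complex whose vertices are labelled by the elements of $G(I)$. Each cell is labelled by the least common multiple of the labels of its vertices. We say that $X$ \emph{supports} the complex of free $S$-modules obtained by homogenizing its cellular chain complex with these labels.

\begin{thm}\label{main}
Let $I$ be a monomial ideal with a linear quotient, with a fixed admissible order.
\begin{enumerate}
\item[(i)] For every commuting system $(\fb,T)$, the coefficients \eqref{gamma} define a minimal free resolution of $I$ of Herzog--Takayama type, and the regular cell complex $X(\fb,T)$ supports it.
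\item[(ii)] Every complex of Herzog--Takayama type arises in this way. In particular, it is supported on a regular cell complex.
\end{enumerate}
\end{thm}
\begin{proof}
Part (ii) follows from part (i) and Proposition~\ref{rigid}. To prove (i), we work with integral oriented chains of $\Lambda$, where a simplex with a repeated vertex is zero. For a pair with $|\sigma|=p$, put
\[
\zeta(\sigma;u)=\sum\sgn(y_1,\ldots,y_p)\,\langle u,u_{\{y_1\}},u_{\{y_1,y_2\}},\ldots,u_\sigma\rangle.
\]
The sum is over all orderings of $\sigma$, with signs taken relative to the increasing one. By Lemma~\ref{convex}, a term is non-zero exactly when the closures of the $p+1$ initial segments are distinct, that is, when all initial segments are closed. So each facet of $B(\sigma;u)$ has coefficient $\pm1$ in $\zeta(\sigma;u)$.

We compute the simplicial boundary of this chain. For $0<i<p$, the terms that omit $u_{\{y_1,\ldots,y_i\}}$ cancel in pairs, by transposing $y_i$ and $y_{i+1}$. The terms with $y_p=y$ that omit the final vertex add up to $-(-1)^{\alpha(\sigma;y)}\zeta(\sigma-y;u)$. Consider the terms with $y_1=y$ that omit the initial vertex. If $\sigma-y\subseteq T(y,u)$, they add up to $(-1)^{\alpha(\sigma;y)}\zeta(\sigma-y;\fb_yu)$. Otherwise $c(\{y\})$ contains some $z\neq y$, and each of these terms has a repeated vertex at the step where $z$ is inserted. With $\gamma$ as in \eqref{gamma}, we obtain
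\begin{equation}\label{boundary}
\partial\zeta(\sigma;u)=\sum_{y\in\sigma}(-1)^{\alpha(\sigma;y)}\big(\gamma_y(\sigma;u)\zeta(\sigma-y;\fb_yu)-\zeta(\sigma-y;u)\big).
\end{equation}
By Proposition~\ref{ball}, $\zeta(\sigma;u)$ is thus a fundamental cycle of the ball $B(\sigma;u)$ relative to its boundary. With these orientations, \eqref{boundary} is the cellular boundary map of $X(\fb,T)$.

Every vertex of $B(\sigma;u)$ divides $ux^\sigma$, and the vertices include $u$ and $\fb_yu$ for all $y\in\sigma$. By \eqref{distinct}, the label of the cell is $ux^\sigma$. So homogenizing \eqref{boundary} gives exactly the map of Definition~\ref{type}, which therefore satisfies $\partial^2=0$ and $\varepsilon\partial=0$. Lemma~\ref{exact} finishes the proof.
\end{proof}

By Remark~\ref{HTcase}, part (ii) contains the theorem of \cite{G,DM}. Part (i) and Proposition~\ref{commutes} give the following.

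\begin{thm}\label{chordal}
For every chordal graph $H$ and every $t$, the minimal free resolution of $I_t(H)$ is of Herzog--Takayama type and is supported on a regular cell complex that does not depend on $K$.\qed
\end{thm}

\begin{cor}\label{quadratic}
If a monomial ideal $I$ is generated in degree two and has a linear resolution, then its minimal free resolution is supported on a regular cell complex.
\end{cor}
\begin{proof}
The polarization of $I$ is a square-free quadratic ideal with a linear resolution. By Fr\"oberg's theorem \cite{F}, it equals $I_2(H)$ for a chordal graph $H$. Depolarization takes its minimal free resolution to that of $I$, and it preserves least common multiples of generators. So the complex of Theorem~\ref{chordal}, with depolarized labels, supports the minimal free resolution of $I$.
\end{proof}

We next show that Theorem~\ref{chordal} is out of reach of both regular decomposition functions and polyhedral constructions. For a monomial $\mu$, let $X_{\leq\mu}$ be the subcomplex of cells whose labels divide $\mu$. If $X$ supports a resolution, then $X_{\leq\mu}$ is empty or acyclic over $K$ \cite[Proposition 1.2]{BS}.

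\begin{prop}\label{new}
For every $t\geq2$ there is a chordal graph $H$ such that no polyhedral complex supports the minimal free resolution of $I_t(H)$ and, if $t\geq3$, the ideal $I_t(H)$ does not have a regular linear quotient.
\end{prop}
\begin{proof}
Take a clique on six vertices $c_i,c_i'$ $(i=1,2,3)$ and three independent vertices $a_1,a_2,a_3$. Join $a_i$ to $c_j$ and $c_j'$ for all $j\neq i$. Let $H$ be the disjoint union of this chordal graph and a path $1,2,\ldots,2t$.

Let $X$ be a regular cell complex supporting the minimal free resolution of $I_t(H)$. Its $i$-cells have labels of degree $t+i$. Let $w$ be a product of $t-2$ independent vertices of the path, and put $\mu=wa_1a_2a_3$. Then $X_{\leq\mu}$ is a tree, so two of its three vertices $wa_ia_j$ are not adjacent. By symmetry, assume that these are $wa_1a_2$ and $wa_1a_3$. The path $\Pi$ joining them in the tree has at least two edges.

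Let $c\in\{c_1,c_1'\}$. The only vertex of $X_{\leq\mu c}$ outside $X_{\leq\mu}$ is $wa_1c$. An edge of $X_{\leq\mu c}$ at this vertex has label $wa_1a_2c$ or $wa_1a_3c$, and each of these monomials is divisible by exactly two generators. By acyclicity there are exactly two such edges, and they end at $wa_1a_2$ and $wa_1a_3$. Together with $\Pi$ they form the only cycle in the $1$-skeleton of $X_{\leq\mu c}$, which must therefore bound a $2$-cell. The two $2$-cells obtained from $c_1$ and $c_1'$ intersect in $\Pi$, which is not a cell. So $X$ is not polyhedral.

Now let $t\geq3$. A regular linear quotient is inherited by the ideal generated by the generators dividing a given monomial \cite[Lemma 4.2]{G}. So it suffices to consider the path, whose independent $t$-sets are
\[
v_i=\{1,3,\ldots,2i-1\}\cup\{2i+2,2i+4,\ldots,2t\},\qquad 0\leq i\leq t.
\]
Since $|v_j\setminus v_i|=|i-j|$, the indices in any initial segment of an admissible order form an interval. Let $v_k$ come first. Reflecting the path if necessary, we may assume $k+2\leq t$. Then $\fq(v_{k+2})=\{x_{2k+4}\}$ and $\fg(x_{2k+4}v_{k+2})=v_{k+1}$, whereas $\fq(v_{k+1})=\{x_{2k+2}\}$. So $\fg$ is not regular.
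\end{proof}

Finally, Corollary~\ref{quadratic} does not extend to degree three. As in \cite{RW}, the obstruction is a coefficient that is too large for a regular cell complex. Here it appears in a composite of differentials.

\begin{cons}\label{J}
For $3\leq p\leq8$ we define a graph $L_p$ on $\{1,\ldots,p-1\}$. The graph $L_3$ has no edges, and the others are the following paths:
\begin{gather*}
L_4=(1,3,2),\qquad L_5=(4,2,1,3),\qquad L_6=(1,4,5,3,2),\\
L_7=(4,5,1,6,2,3),\qquad L_8=(5,4,1,2,7,3,6).
\end{gather*}
Let $J=\sum_{p=3}^8x_pI_2(L_p)\subset K[x_1,\ldots,x_8]$. It is generated by the $36$ monomials $x_ax_bx_p$ such that $a<b<p$ and $\{a,b\}$ is not an edge of $L_p$.
\end{cons}

\begin{thm}\label{cubic}
The cubic ideal $J$ has a linear quotient, but over no field is its minimal free resolution supported on a regular cell complex.
\end{thm}
\begin{proof}
List the generators $x_pv$, where $v\in G(I_2(L_p))$, by decreasing $p$. For fixed $p$, use an admissible order of $I_2(L_p)$, which exists since $L_p$ is chordal. If $r>p$, the three variables of $x_pv$ do not form a triangle in $L_r$, so $x_r\cdot x_pv\in x_rI_2(L_r)$. Also, $x_r$ divides every generator of $x_rI_2(L_r)$ and does not divide $x_pv$. Hence the order is admissible, with $\fq(x_pv)=\fq(v)\cup\{x_r:r>p\}$.

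All multidegrees in the minimal free resolution are therefore square-free. Let $\beta(W)$ be the number of basis elements whose multidegree has support $W$. They lie in homological degree $|W|-3$. Counting pairs, and applying Hochster's formula \cite[Corollary 5.12]{MS} to each $I_2(L_p)$, we get
\[
\beta(W)=\sum_{p\in W,\ p\geq3}\dim_K\widetilde H_0(L_p[W];K),
\]
where $L_p[W]$ is the subgraph induced on $W\cap\{1,\ldots,p-1\}$. In particular,
\begin{equation}\label{betti}
\beta(\{1,\ldots,8\})=1,\quad\beta(\{1,2,4,5,7,8\})=2,\quad\beta(\{4,5,7,8\})=1.
\end{equation}
The non-zero terms come from $p=3$, from $p=4,7$, and from $p=8$, respectively.

Suppose that a regular cell complex $X$ supports the resolution. Write its integral boundary map as $\partial_1+\cdots+\partial_8$, where $\partial_i$ collects the terms in which the label is divided by $x_i$. These maps anticommute. Let $e$ be the unique $5$-cell, and let $\epsilon$ send a $0$-chain to the sum of its coefficients. Define an alternating integer-valued function on triples by
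\[
\omega(a,b,c)=\sgn(a,b,c,i_1,\ldots,i_5)\,\epsilon(\partial_{i_1}\cdots\partial_{i_5}e),
\]
where $(a,b,c,i_1,\ldots,i_5)$ is a permutation of $1,\ldots,8$. It vanishes unless $x_ax_bx_c\in G(J)$. Since $\epsilon$ vanishes on the boundary of the $1$-chain $\partial_{i_1}\cdots\partial_{i_4}e$, we have
\begin{equation}\label{cocycle}
\omega(a,b,c)-\omega(a,b,d)+\omega(a,c,d)-\omega(b,c,d)=0.
\end{equation}

We claim that $\omega\neq0$. In a minimal resolution, a non-zero $K$-linear combination of basis elements of positive homological degree is never a cycle. Applying this five times, we find that some $\partial_{i_1}\cdots\partial_{i_5}e$ is non-zero over $K$, and hence over $\mathbb Z$. It is a multiple of a single vertex, which proves the claim.

Put $\varphi(a,b)=\omega(1,a,b)$, with $\varphi(1,b)=\varphi(a,1)=0$. By \eqref{cocycle},
\[
\omega(a,b,p)=\varphi(a,b)+\varphi(b,p)-\varphi(a,p).
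\]
Thus $\varphi(a,p)=\varphi(a,b)+\varphi(b,p)$ for every edge $\{a,b\}$ of $L_p$. Walking along $L_4,\ldots,L_8$ in turn, each time starting from the vertex $1$, we find that $\varphi(a,p)$ equals $\lambda=\varphi(2,3)$ times the following entry.
\[
\begin{array}{c|rrrrrr}
 &a=2&3&4&5&6&7\\ \hline
p=3&1\\
p=4&1&0\\
p=5&0&0&-1\\
p=6&2&1&0&1\\
p=7&2&1&-1&0&0\\
p=8&0&-1&0&1&-2&-2
\end{array}
\]
Since $\omega\neq0$, the integer $\lambda$ is non-zero. As $\omega(4,7,8)=-\lambda-2\lambda-0=-3\lambda$, we conclude that $|\omega(4,7,8)|\geq3$.

On the other hand, in a regular cell complex a face of codimension two of a cell lies in exactly two facets of that cell, and the two products of incidence numbers are $1$ and $-1$. So $\partial_i\partial_j$ takes each cell to a chain with coefficients in $\{0,\pm1\}$. By \eqref{betti}, $\partial_3\partial_6e$ is a signed sum of at most two cells. Hence $\partial_1\partial_2\partial_3\partial_6e$ is $k$ times the unique edge with label $x_4x_5x_7x_8$, where $|k|\leq2$. The value of $\epsilon\partial_5$ on an edge is $0$ or $\pm1$. Therefore $|\omega(4,7,8)|\leq2$, a contradiction.
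\end{proof}

\begin{cor}
Fix a field and an integer $d\geq1$. The minimal free resolutions of all monomial ideals with a linear quotient generated in degree $d$ are supported on regular cell complexes if and only if $d\leq2$.
\end{cor}
\begin{proof}
For $d=1$ take a simplex, and for $d=2$ apply Corollary~\ref{quadratic}. For $d\geq3$, the ideal $x_9^{d-3}J$ is a counterexample by Theorem~\ref{cubic}.
\end{proof}

\paragraph{\textbf{Open Problem.}} Herzog, Hibi and Zheng \cite{HHZ} proved that all powers of a quadratic monomial ideal with a linear resolution again have linear resolutions. We do not know whether the minimal free resolutions of these powers are always supported on regular cell complexes, or whether the powers admit commuting systems.

\end{document}
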